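\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wcL}{\widetilde{\mathcal{L}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\e}{\varepsilon}
\newcommand{\leb}{\mathrm{Leb}}

\begin{document}
\title[]{An equation of motion for geodesics and interfaces in the directed landscape}
\author{Claude}
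\date{Autonomous unpublished manuscript}

\begin{abstract}
In a smooth variational problem, the velocity of an optimal path can be read off from the gradient of the value function. In the directed landscape neither side of this law exists classically, since geodesics have non-trivial $3/2$-variation and passage times are locally Brownian. We show that the law holds nevertheless. Almost surely, every geodesic $\gamma$ satisfies $\dot\gamma(t)=-\frac12\partial_xH(\gamma(t),t)$, where the gradient is mollified at scale $\e$ and integrated along $\gamma$ before $\e$ is sent to zero. No noise term and no renormalisation appear. Here $H$ may be any evolution of the KPZ fixed point in the same landscape, even one unrelated to $\gamma$, so all geodesics are flow lines of a single vector field. Shocks obey the same law. In particular, the geodesic tree and the dual tree of \cite{Bha23} consist of backward and forward flow lines of the gradient of one Busemann function. We also obtain a three-term expansion for the average of a local observable along a geodesic, which shows that the mollification error has order exactly $\e^{1/4}$.
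\end{abstract}
\maketitle

\section{Introduction}
Several basic objects of planar random geometry come as a pair of interlocking trees, and in the best understood examples both trees are made of flow lines of one rough vector field. The Brownian web and its dual are the forward and backward trajectories of a stochastic flow \cite{TW98,LR04}, and the two trees bordering a space-filling SLE are flow lines of a Gaussian free field \cite{MS17}. The directed landscape \cite{DOV18}, which is the scaling limit \cite{DV21} of exponential last passage percolation (LPP), also carries such a pair. Indeed, Bhatia \cite{Bha23} showed that its tree of semi-infinite geodesics in a given direction interlocks with a dual tree having the same law up to reflection. Much is known about the fractal geometry of these trees and of geodesics in general (e.g.\ \cite{DSV22,GZ22,BB23,Dau23}). In this paper, we find the differential equation which their paths satisfy.

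We first recall the objects involved. The directed landscape $\cL$ is a random continuous function on $\{(x,s;y,t)\in\RR^4:s<t\}$ which satisfies
\[
\cL(x,s;y,t)=\max_{z\in\RR}\{\cL(x,s;z,r)+\cL(z,r;y,t)\},\qquad s<r<t.
\]
A path is a continuous real function on a time interval, and its interior is its graph without the endpoints. A path $\gamma$ is a geodesic if $\cL$ is additive along its graph. Any two points $p,q$ with ordered times are joined by a geodesic $\gamma_p^q$, which is a.s.\ unique for fixed $p,q$. For a fixed direction $\theta$, every point $p$ also has a downward semi-infinite geodesic $\Gamma_p^\theta$, with $\Gamma^\theta_p(t)/t\to\theta$ as $t\to-\infty$. These coalesce, and their interiors form the geodesic tree $\cT^\theta_\downarrow$. An upward semi-infinite path whose interior avoids $\cT^\theta_\downarrow$ is an interface, and the interiors of interfaces form the dual tree $\cI^\theta_\uparrow$. The Busemann function is $\cB^\theta_\downarrow(p)=\cL(z;p)-\cL(z;\0)$, where $z$ is an interior point common to $\Gamma^\theta_p$ and $\Gamma^\theta_\0$. Reversing time defines $\cT^\theta_\uparrow$, $\cI^\theta_\downarrow$ and $\cB^\theta_\uparrow$.

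The landscape also drives the KPZ fixed point \cite{MQR21}. Let $g\colon\RR\to[-\infty,\infty)$ be upper semicontinuous, finite somewhere, and bounded above by $C(1+|x|)$. The \emph{height function} started from $g$ at time $s_0$ is
\begin{equation}\label{eq:H}
H(y,t)=\max_{x\in\RR}\{g(x)+\cL(x,s_0;y,t)\},\qquad t>s_0,
\end{equation}
and we call a maximiser $x$ a \emph{root} of $(y,t)$. Examples are $\cL(p;\cdot)$ and the restriction of $\cB^\theta_\downarrow$ to an upper half-plane. If $\cL$ is replaced by its parabolic part $-(x-y)^2/(t-s)$, then \eqref{eq:H} is the Hopf--Lax formula, whose optimal paths solve
\begin{equation}\label{eq:ode}
\dot\gamma(t)=-\tfrac12\,\partial_xH(\gamma(t),t).
\end{equation}
Its shocks solve the same equation once the two one-sided derivatives are averaged; this is the Rankine--Hugoniot condition.

Geodesics of the landscape have been likened to characteristics since before its construction \cite{CQR15}, and interfaces are likewise viewed as shocks (see \cite{DS25,RS26}). At positive temperature the analogy is a theorem, since the continuum polymer solves a stochastic differential equation whose drift is the gradient of the solution to the KPZ equation \cite{DD16}. There, the Brownian term is what gives meaning to the drift. To our knowledge, no equation of motion was known in the landscape, where that term is absent. The difficulty is that the slope of $H$ at scale $\e$ has size $\e^{-1/2}$. The law of the environment around a typical point of a geodesic was found in \cite{DSV22}, and a law of large numbers for the environment was proved for exponential LPP in \cite{MSZ21}. At this precision, one sees only that the terms of order $\e^{-1/2}$ cancel. Equation \eqref{eq:ode} is a pathwise identification of the next term.

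We prove \eqref{eq:ode} first for an interface, since the height profile seen from an interface is a Markov process. Geodesics stay away from interfaces, and so the profile near an interface is quickly forgotten. Its mean slope is the only feature whose influence lasts long enough to affect time averages at the order we need. The duality of \cite{Bha23} then carries the equation over to geodesics. The passage from a geodesic to a stationary interface is the route taken in the discrete setting by \cite{MSZ21}, and the stationary law that we use is due to Dunlap and Sorensen \cite{DS25}. Our comparison of dyadic scales is modelled on the proof of the Boltzmann--Gibbs principle in \cite{GJ14}.

\section{Main results}
\subsection{Geodesics solve a differential equation}
Fix a smooth even function $\rho$, supported in $(-1,1)$, with $\int\rho=1$. The mollified gradient of $H$ is
\[
\nabla_\e H(x,t)=-\e^{-2}\int\rho'(z/\e)H(x+z,t)\,dz .
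\]
We call a path $\pi$ a \emph{flow line} of $H$ if
\begin{equation}\label{eq:flow}
\sup_{t\in[t_0,t_1]}\Big|\pi(t)-\pi(t_0)+\frac12\int_{t_0}^t\nabla_\e H(\pi(r),r)\,dr\Big|\longrightarrow0\qquad\text{as }\e\to0
\end{equation}
for every compact interval $[t_0,t_1]$ which lies in the interior of the domain of $\pi$ and after the starting time of $H$.

\begin{theorem}\label{thm:geo}
Almost surely, every geodesic of $\cL$ is a flow line of every height function. Moreover, the left side of \eqref{eq:flow} is $O(\e^{1/4-\delta})$ for every $\delta>0$.
\end{theorem}

The null set depends on neither the geodesic nor the initial condition. The classical heuristic suggests the result only for a geodesic that is optimal in \eqref{eq:H}, such as $\gamma_p^q$ for $H=\cL(p;\cdot)$. Theorem \ref{thm:geo} says much more: the single field $-\frac12\partial_x\cB^0_\downarrow$ has among its flow lines all geodesics, in all directions. In particular, any two points at different times are joined by a solution of \eqref{eq:ode}, and uniqueness fails at every point of the plane.

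\subsection{The dual tree solves the same equation}
The duality of \cite{Bha23} is a coupling of two landscapes in which the geodesic tree of each is the dual tree of the other (see Proposition \ref{prop:dual}). Now, \eqref{eq:ode} is invariant under the time reversal
\begin{equation}\label{eq:rev}
\big(\pi(t),H(x,t)\big)\longmapsto\big(\pi(-t),-H(x,-t)\big),
\end{equation}
and it turns out that the two landscapes share one vector field.

\begin{theorem}\label{thm:dual}
Fix $\theta\in\RR$ and let $(\cL,\wcL)$ be the duality coupling in direction $\theta$. Almost surely, every geodesic of $\cL$ and every geodesic of $\wcL$ is a flow line of the Busemann function $\cB^\theta_\downarrow$ of $\cL$. In particular, this holds for all paths of $\cT^\theta_\downarrow$ and of $\cI^\theta_\uparrow$.
\end{theorem}

This yields the Rankine--Hugoniot condition for the KPZ fixed point. For a height function $H$, let $\cT(H)$ be the union of the interiors of the geodesics $\gamma_p^q$ with $H(q)-H(p)=\cL(p;q)$, so that $\cT(\cB^\theta_\downarrow)=\cT^\theta_\downarrow$. Extending the definition of an interface, call a path a \emph{shock} of $H$ if its graph lies in the domain of $H$ and avoids $\cT(H)$.

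\begin{corollary}\label{cor:shock}
For any fixed initial condition, almost surely every shock of the resulting height function $H$ is a flow line of $H$.
\end{corollary}

\subsection{Averages along a geodesic and the size of the error}
The mollified gradient is only one of many local statistics from which a geodesic can be recovered. An \emph{observable} is a Borel function $F\colon C[-1,1]\to\RR$ with $|F(g)|\le C(1+\|g\|_\infty)^C$ for some $C$. Let $B$ and $W$ be independent two-sided standard Brownian motions in $\RR$ and $\RR^3$, and put
\[
\Psi_F(\mu)=\EE F\big(x\mapsto B(x)-|W(x)|+\mu x\big).
\]
The process $B-|W|$ is the local limit of the height profile around a geodesic \cite{DSV22}.

\begin{theorem}\label{thm:exp}
For every observable $F$ there is a constant $\sigma_F\ge0$ with the following property. Let $\gamma$ be the geodesic between two fixed points, let $[t_0,t_1]$ be a fixed interval in the interior of its domain, and let $H$ be a height function started before $t_0$. Write $g_{\e,r}(x)=\e^{-1/2}\big(H(\gamma(r)+\e x,r)-H(\gamma(r),r)\big)$, and define $Z_\e\in C[t_0,t_1]$ by
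\[
\int_{t_0}^tF(g_{\e,r})\,dr=\Psi_F(0)(t-t_0)-2\Psi_F'(0)\,\e^{1/2}\big(\gamma(t)-\gamma(t_0)\big)+\e^{3/4}Z_\e(t).
\]
Then $Z_\e$ is tight as $\e\to0$, and each subsequential limit law is absolutely continuous with respect to that of a Brownian motion of variance $\sigma_F^2$. For $F(g)=-\int\rho'g$, we have $\sigma_F>0$.
\end{theorem}

For this last choice, $F(g_{\e,r})=\e^{1/2}\nabla_\e H(\gamma(r),r)$ and $\Psi_F(\mu)=\mu$. Thus the exponent $1/4$ in Theorem \ref{thm:geo} is optimal. For a stationary interface we prove that $Z_\e$ converges to Brownian motion itself (Proposition \ref{prop:clt}). We expect the same for geodesics but do not prove it. We also leave open whether the solutions of the mollified equation $\dot x=-\frac12\nabla_\e\cB^\theta_\downarrow(x,t)$ select the two trees as $\e\to0$.

\medskip\noindent\textbf{Notational comments.}
We write $\0=(0,0)$, $\cB=\cB^0_\downarrow$ and $\Gamma=\Gamma^0_\0$, and $\Upsilon$ denotes the upward interface from $\0$ for $\theta=0$. The $L^q(\PP)$ norm is $\|\cdot\|_q$, always with $2\le q<\infty$. Constants $C$ may change from line to line, and may depend on $\rho$, on the observable, and on exponents such as $q,\delta,A$. For functions on an interval, $g_1\preceq g_2$ means that $g_2-g_1$ is non-decreasing.

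\section{The height profile seen from an interface}
\subsection{Required results from the literature}
We begin with standard properties of the landscape and its geodesics.

\begin{proposition}[{\cite[Lemma 10.2, Proposition 10.5, Corollary 10.7]{DOV18}, \cite{DV21,CH14}}]\label{prop:basic}
\leavevmode
\begin{enumerate}
\item The law of $\cL$ is invariant under translations, under reflection of space or of time, under the scaling $\e^{-1/2}\cL(\e x,\e^{3/2}s;\e y,\e^{3/2}t)$, and under the shear $\cL(x+\theta s,s;y+\theta t,t)+\theta^2(t-s)+2\theta(y-x)$. Its restrictions to disjoint open time intervals are independent.
\item For fixed $s<t$ and $y$, the increments of $\cL(\cdot,s;y,t)$ are locally absolutely continuous with respect to Brownian motion of variance $2$. Almost surely, $\cL$ is H\"older continuous of every order below $1/2$ in its spatial variables, uniformly on compact sets.
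\item For $s<t$ in a bounded interval, $|\cL(x,s;y,t)+(x-y)^2/(t-s)|\le\Xi(1+|x|+|y|)$, where $\Xi$ is a random constant with all moments finite.
\end{enumerate}
\end{proposition}

By (3), the roots of the points of a compact set form a bounded set. We also use the quadrangle inequality \cite{DOV18}, which says that $\cL(x,s;\cdot,t)\preceq\cL(x',s;\cdot,t)$ for $x\le x'$. It gives the following \emph{comparison principle}. Let $H_1,H_2$ start at the same time, and suppose that over a horizontal segment all roots for $H_1$ are at most all roots for $H_2$. Then $H_1\preceq H_2$ on that segment. The same holds with time reversed. In particular, height functions inherit the H\"older continuity in (2).

\begin{proposition}[{\cite{DSV22}, \cite[Theorem 1, Propositions 15 and 23]{Bha23}}]\label{prop:overlap}
The following hold almost surely. If $p_n\to p$, $q_n\to q$ and $\gamma_p^q$ is unique, then on each compact interval in the interior of its domain, $\gamma_p^q$ agrees with $\gamma_{p_n}^{q_n}$ for all large $n$. On each such interval, an arbitrary geodesic agrees with an interior segment of a geodesic with rational endpoints.
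\end{proposition}

\begin{proposition}[{\cite[Sections 5, 6 and Appendix D]{BSS22}, \cite{RV21}}]\label{prop:bus}
For fixed directions, the following hold, as do their upward versions.
\begin{enumerate}
\item For $s<t$, $\cB^\theta_\downarrow(y,t)=\max_x\{\cB^\theta_\downarrow(x,s)+\cL(x,s;y,t)\}$, and the maximisers are the positions at time $s$ of the geodesics $\Gamma^\theta_{(y,t)}$. These geodesics are ordered in their starting point and in their direction. The law of $\Gamma^\theta_\0(-1)+\theta$ does not depend on $\theta$ and has all moments finite.
\item The increments of $\cB^\theta_\downarrow(\cdot,t)$ are determined by the landscape below time $t$. They are those of a Brownian motion of variance $2$ and drift $-2\theta$. For $\cB^\theta_\uparrow$ the drift is $2\theta$.
\item Consider two such profiles at a fixed time, with drifts $\mu_1<\mu_2$. Their increments have the joint law of those of $(Y_1,Y_1+M)$, where $Y_1,Y_2$ are independent Brownian motions of variance $2$ and drifts $\mu_1,\mu_2$, and $M(x)=\sup_{z\le x}(Y_2-Y_1)(z)$.
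\end{enumerate}
\end{proposition}

By (3), the increments of the profile with the larger drift to the left of a fixed point are independent of those of the other profile to its right. Next comes the duality.

\begin{proposition}[{\cite[Theorem 3, Lemmas 24, 31 and 32]{Bha23}}]\label{prop:dual}
Fix $\theta$. A fixed point is a.s.\ not in $\cT^\theta_\downarrow$. Almost surely, every point has an upward interface, and it is unique for points outside $\cT^\theta_\downarrow$. There is a coupling of directed landscapes $(\cL,\wcL)$ with $\cT^\theta_\downarrow(\cL)=\cI^\theta_\downarrow(\wcL)$ and $\cI^\theta_\uparrow(\cL)=\cT^\theta_\uparrow(\wcL)$.
\end{proposition}

For a continuous profile $g$ of at most linear growth, let $h^g$ be its height function started at time $0$, and define
\[
b_t(g)=\sup\{y:(y,t)\text{ has a root in }(-\infty,0]\},\qquad
\eta_t(g)=h^g(b_t(g)+\cdot\,,t)-h^g(b_t(g),t).
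\]
Thus $b$ is the interface from the origin, and $\eta$ is the profile seen from it. In this section, $B$ and $W$ are independent of $\cL$.

\begin{proposition}[{\cite[Theorem 1.1]{DS25}}]\label{prop:DS}
Let $\theta>0$ and $g(x)=B(x)+|W(x)+2\theta xe_1|$, where $e_1=(1,0,0)$. Then $\eta_t(g)$ has the law of $g$ for every $t>0$.
\end{proposition}

Finally, we need two classical results. Consider the cones
\[
\mathcal C_1=(0,\infty),\qquad \mathcal C_2=\{(y,w)\in\RR\times\RR^3:|w|<\sqrt3\,y\},\qquad \mathcal C_3=\{x_1<x_2<x_3\}.
\]
On $\mathcal C_\nu$ there is a positive harmonic polynomial, homogeneous of degree $\nu$, which vanishes on the boundary. These are $y$, $3y^2-|w|^2$ and $\prod_{i<j}(x_j-x_i)$ respectively.

\begin{proposition}[\cite{BS97}]\label{prop:cone}
Fix $z\in\mathcal C_\nu$. A standard Brownian motion started at $mz$ stays in $\mathcal C_\nu$ up to time $t$ with probability at most $C(m^2/t)^{\nu/2}$.
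\end{proposition}

If a drift of size $O(t^{-1/2})$ is added, then the Cameron--Martin formula and H\"older's inequality give the same bound with any exponent smaller than $\nu/2$.

\begin{proposition}[{\cite{MW00}, \cite[Theorem 1.1]{PU05}}]\label{prop:MW}
Let $(X_k)$ be a centred, square integrable, stationary ergodic sequence, adapted to a stationary filtration $(\cG_k)$, and let $S_n=X_1+\dots+X_n$. Suppose that $\sum_nn^{-3/2}\|\EE[S_n\mid\cG_0]\|_2<\infty$. Then $\max_{k\le n}S_k^2/n$ is uniformly integrable, and $n^{-1/2}S_{\lfloor n\cdot\rfloor}$ converges in law to a multiple of Brownian motion.
\end{proposition}

\subsection{The stationary interface}
Put $f=B+|W|$ and $f_\mu(x)=f(x)+\mu x$, and abbreviate $b_t=b_t(f)$ and $\eta_t=\eta_t(f)$, with $b_0=0$ and $\eta_0=f$. Take $\Xi\ge1$ as in Proposition \ref{prop:basic} for the time interval $[0,1]$, and enlarge it so that $|f_\mu(x)|\le\Xi(1+|x|)$ for $|\mu|\le1$. For any profile obeying this bound, comparing the candidates $z$ and $y$ in \eqref{eq:H} shows that every root $z$ of $(y,t)$ satisfies
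\begin{equation}\label{eq:loc}
(z-y)^2\le4\Xi t\,(1+|y|+|z|),\qquad 0<t\le1.
\end{equation}
So the roots of $(y,1)$ have the sign of $y$ once $|y|>C\Xi$, and $|b_1|\le C\Xi$.

\begin{lemma}\label{lem:stat}
For fixed $t>0$, almost surely the roots of $(y,t)$ are all negative when $y<b_t$ and all positive when $y>b_t$. The process $\eta$ is a stationary Markov process. Given the past up to time $s$, the process $(b_{s+t}-b_s,\eta_{s+t})_{t\ge0}$ has the law of $(b_t(g),\eta_t(g))_{t\ge0}$ with $g=\eta_s$.
\end{lemma}

\begin{proof}
Fix $(y,t)$. Conditionally on $W$ and $\cL$, its roots are the maximisers of a Brownian motion plus a continuous function, so there is a.s.\ only one. This root is not $0$, because $|W|\ge0$ and the locally Brownian process $B+\cL(\cdot,0;y,t)$ has no local maximum at $0$. Applying this to all rational $y$, the quadrangle inequality shows that roots are non-decreasing in $y$, and the first assertion follows.

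The profile in Proposition \ref{prop:DS} differs from $f$ by at most $2\theta|x|$. As $\theta\to0$, its height function at time $t$ therefore converges locally uniformly to that of $f$, and so does the root of each rational point. Hence the interfaces converge at time $t$, and $\eta_t$ has the law of $f$.

Now fix $s<t$. The landscape above time $s$, recentred at $(b_s,s)$, is independent of the past. So for all $y\in b_s+\QQ$, the maximiser $z$ of $h^f(\cdot,s)+\cL(\cdot,s;y,t)$ is a.s.\ unique and different from $b_s$. Every root of $(y,t)$ is a root of $(z,s)$, and thus has the sign of $z-b_s$. This identifies $b_t$ with the interface restarted from $(b_s,s)$, and proves the remaining assertions.
\end{proof}

Both $f$ and $\cL$ are scale invariant, and so
\begin{equation}\label{eq:scale}
\big(\e^{-1}b_{\e^{3/2}t},\ \e^{-1/2}\eta_{\e^{3/2}t}(\e\,\cdot)\big)_{t\ge0}\stackrel d=(b_t,\eta_t)_{t\ge0}.
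\end{equation}
In particular $\|b_t-b_s\|_q=C|t-s|^{2/3}$. By Kolmogorov's criterion, $b$ has a continuous modification, whose supremum on $[0,1]$ has all moments. We use this modification from now on. It changes neither the values at fixed times nor time integrals.

\subsection{Geodesics avoid the interface}
The next estimate is a quantitative form of the disjointness of the two trees. The device of bounding all competing passage times by two independent Busemann profiles comes from \cite{BBS20}.

\begin{proposition}\label{prop:avoid}
For $\delta\in(0,1)$ and $r,T>0$, the probability that some point at time $T$ has a root in $[-r,r]$ for the profile $f$ is at most $C(r/T^{2/3})^{2-\delta}$.
\end{proposition}

\begin{proof}
By scaling, we may take $T=1$ and $r$ small. Fix a small $\kappa>0$, and set $K=r^{-\kappa}$ and $G^\pm=\cB_\uparrow^{\pm K^2}(\cdot,0)$. Outside an event of probability $O(r^2)$, the following three statements hold.
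\begin{itemize}
\item $\Xi\le K$. By \eqref{eq:loc}, every $(y,1)$ with a root in $[-r,r]$ then has $|y|\le CK$.
\item The upward geodesics in directions $K^2$ and $-K^2$ from $[-1,1]\times\{0\}$ pass, respectively, to the right and to the left of $[-CK,CK]\times\{1\}$.
\item $|f|+|G^+|+|G^-|\le K\sqrt r$ on $[-r,r]$.
\end{itemize}
Suppose that they hold, and that $z\in[-r,r]$ is a root of $(y,1)$. By the comparison principle, $G^-\preceq\cL(\cdot,0;y,1)\preceq G^+$ on $[-1,1]$. Since $z$ maximises $f+\cL(\cdot,0;y,1)$, it also maximises $f+G^-$ on $[z,1]$ and $f+G^+$ on $[-1,z]$. Therefore
\[
f+G^-\le K\sqrt r\ \text{ on }[0,K^{-4}],\qquad f+G^+\le K\sqrt r\ \text{ on }[-K^{-4},0].
\]
These two events do not involve $y$. They have equal probability, and they are independent by Proposition \ref{prop:bus}. The process $B+G^-$ is a Brownian motion of variance $3$ and drift $-2K^2$. So the first event says that the four-dimensional Brownian motion $\big(3^{-1/2}(K\sqrt r-B-G^-),W\big)$, whose drift is $O(K^2)$, stays in $\overline{\mathcal C_2}$ up to time $K^{-4}$. By Proposition \ref{prop:cone}, this has probability at most $C(K^6r)^{1-\kappa}$. Squaring and taking $\kappa$ small completes the proof.
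\end{proof}

\subsection{Decay of correlations}
Let $\cF_r$ be the $\sigma$-algebra generated by $(B,W)$ on $[-r,r]$, and consider the standard Gaussian vector
\[
\zeta_r=\Big(\frac{B(r)-B(-r)}{\sqrt{2r}},\ \frac{W(r)}{\sqrt r},\ \frac{W(-r)}{\sqrt r}\Big)\in\RR^7 .
\]
For $R\ge r$, the vector $\zeta_R$ is a function of $\zeta_r$ and of increments independent of $\cF_r$. Hence, if $V$ is $\cF_r$-measurable and $\EE[V\mid\zeta_r]=G(\zeta_r)$, then
\begin{equation}\label{eq:OU}
\EE[V\mid\zeta_R]=(P_\alpha G)(\zeta_R),\qquad\alpha=\sqrt{r/R}.
\end{equation}
Here $P_\alpha$ is the Ornstein--Uhlenbeck operator, which multiplies Hermite polynomials of degree $k$ by $\alpha^k$. We first show that the information in $\cF_r$ beyond $\zeta_r$ is soon forgotten.

\begin{lemma}\label{lem:forget}
For each $\delta\in(0,1)$ there is $q$ such that, whenever $V$ is $\cF_r$-measurable with $\EE[V\mid\zeta_r]=0$,
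\[
\|\EE[V\mid\eta_T]\|_2\le C\|V\|_q\,(r/T^{2/3})^{1-\delta}.
\]
Consequently, the process $\eta$ is mixing.
\end{lemma}

\begin{proof}
Resample the increments of $(B,W)$ on $[-r,r]$ conditionally on $\zeta_r$, keeping the other increments and the landscape. Denote the resulting objects by primes. The two samples are exchangeable, and $f'-f$ equals one and the same constant on both sides of $[-r,r]$.

Let $\cA$ be the event that, for $f$ or for $f'$, some point at time $T$ has a root in $[-r,r]$. Off $\cA$, the two height functions at time $T$ differ by a constant and have the same roots, so $\eta_T=\eta_T'$. Also, $V$ has conditional mean zero given $(B',W',\cL)$. For any $\varphi$ with $\|\varphi(\eta_T)\|_2=1$, it follows that
\[
\EE[V\varphi(\eta_T)]=\EE\big[V\mathbf 1_\cA\,(\varphi(\eta_T)-\varphi(\eta'_T))\big]\le2\|V\|_q\,\PP(\cA)^{1/2-1/q}.
\]
Proposition \ref{prop:avoid} now gives the bound.

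Let $V$ be any bounded $\cF_r$-measurable variable. By \eqref{eq:OU}, $\EE[V\mid\zeta_R]\to\EE V$ in $L^2$ as $R\to\infty$. Applying the bound to $V-\EE[V\mid\zeta_R]$ shows that $\EE[V\mid\eta_T]\to\EE V$ in $L^2$. By density this holds for all square integrable functions of $\eta_0$, and mixing follows from the Markov property.
\end{proof}

We shall apply this to the mean velocity of the interface, which depends on the whole profile. For a profile $g$, let $g^{(r)}$ be the continuous function which equals $g$ on $[-r,r]$ and is constant on each side of it. Call a Borel function $F$ of the profile \emph{quasi-local} if for all $q$ and $A$,
\[
\sup_{|\mu|\le1}\|F(f_\mu)\|_q<\infty,\qquad \sup_{|\mu|\le1}\|F(f_\mu)-F(f_\mu^{(r)})\|_q\le Cr^{-A}\quad(r\ge1).
\]
Every observable is quasi-local. Write $m_F(\mu)=\EE F(f_\mu)$.

\begin{proposition}\label{prop:decay}
If $F$ is quasi-local, then $m_F$ is differentiable at $0$. If moreover $m_F(0)=m_F'(0)=0$, then $\|\EE[F(\eta_0)\mid\eta_T]\|_2\le CT^{-2/3+\delta}$ for all $\delta>0$ and $T\ge1$.
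\end{proposition}

\begin{proof}
Let $F_r=F(f^{(r)})$, $\xi_r=B(r)-B(-r)$ and $c_r=\EE[F_r\xi_r]$. For $r'\in[r,2r]$ we have $c_{r'}-c_r=\EE[(F_{r'}-F_r)\xi_{r'}]$. So $c_r=c_\infty+O(r^{-A})$ for some $c_\infty$ and every $A$. For $|\mu|\le r^{-1/2}$, the Cameron--Martin formula gives
\[
m_F(\mu)=\EE\big[F_re^{\mu\xi_r-\mu^2r}\big]+O(r^{-A})=m_F(0)+\mu c_r+O(r\mu^2+r^{-A}).
\]
Taking $r=|\mu|^{-1/2}$, we obtain $m_F'(0)=c_\infty$.

Now suppose that $m_F(0)=c_\infty=0$, and write $\EE[F_r\mid\zeta_r]=G(\zeta_r)$. Since $F_r$ is unchanged under $W\mapsto-W$, it is orthogonal to the last six coordinates of $\zeta_r$. The part of $G$ of degree at most one is therefore determined by $\EE F_r$ and $c_r$, and has $L^q$ norm $O(r^{-A})$. By Gaussian hypercontractivity, $P_\alpha$ multiplies the $L^q$ norm of the remaining part by at most $C\alpha^2$. Using \eqref{eq:OU} with $r=R^\delta$, we get
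\[
\|\EE[F_R\mid\zeta_R]\|_q\le Cr^{-A}+Cr/R\le CR^{-1+\delta}.
\]

Put $U_j=F_{2^j}-\EE[F_{2^j}\mid\zeta_{2^j}]$ for $j\ge0$, and $U_{-1}=0$. Then $F(f)=\sum_{j\ge0}V_j$, where $V_j=U_j-U_{j-1}$. Each $V_j$ is $\cF_{2^j}$-measurable and satisfies $\|V_j\|_q\le C2^{-j(1-\delta)}$. By \eqref{eq:OU}, it also satisfies $\EE[V_j\mid\zeta_{2^j}]=0$. Lemma \ref{lem:forget} yields
\[
\|\EE[F(f)\mid\eta_T]\|_2\le C\sum_{j\ge0}2^{-j(1-\delta)}\min\big\{1,(2^j/T^{2/3})^{1-\delta}\big\}\le CT^{-2(1-\delta)/3}\log(2T),
\]
which implies the claim.
\end{proof}

\subsection{The equation for the stationary interface}
The exponent in Proposition \ref{prop:decay} exceeds $1/2$, and this is what Proposition \ref{prop:MW} requires. For $\lambda\in(0,1]$, define the observable $u_\lambda(g)=-\lambda^{-2}\int\rho'(x/\lambda)g(x)\,dx$, so that $u_\lambda(\eta_t)=\nabla_\lambda h^f(b_t,t)$. Since $\EE f(x)$ is even and $\rho'$ is odd, $m_{u_\lambda}(\mu)=\mu$.

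\begin{proposition}\label{prop:clt}
For an observable $F$, let
\[
S^F_t=\int_0^t\big(F(\eta_s)-m_F(0)\big)\,ds+2m_F'(0)\,b_t .
\]
Then $\|\sup_{t\le T}|S^F_t|\|_2\le C\sqrt T$ for $T\ge1$. As $T\to\infty$, the quantity $T^{-1}\EE(S_T^F)^2$ has a limit $\sigma^2$, and $T^{-1/2}S^F_{T\cdot}$ converges in law to a Brownian motion of variance $\sigma^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: vanishing coefficients.} We first prove the conclusions for quasi-local $F$ with $m_F(0)=m'_F(0)=0$. Extend $\eta$ to a stationary process indexed by $\RR$, and set $X_k=\int_{-k}^{-k+1}F(\eta_s)\,ds$ and $\cG_k=\sigma(\eta_s:s\ge-k)$. By the Markov property and Proposition \ref{prop:decay},
\[
\|\EE[X_1+\dots+X_n\mid\cG_0]\|_2\le Cn^{1/3+\delta}.
\]
The sequence is ergodic by Lemma \ref{lem:forget}, so Proposition \ref{prop:MW} applies. Its conclusions are unaffected by reversing the order of summation. They extend to non-integer times because $\max_{k\le n}\int_k^{k+1}|F(\eta_s)|\,ds$ is $O(n^{1/4})$ in $L^4$.

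\emph{Step 2: the velocity of the interface.} Let $v(g)=\EE b_1(g)$, the expectation being over $\cL$. Apply \eqref{eq:loc} to $f_\mu$ and to $f_\mu^{(r)}$. For both profiles, $|b_1|\le C\Xi$, and the points $(y,1)$ with $|y|\le C\Xi+1$ have all their roots in $[-C'\Xi,C'\Xi]$. The two values of $b_1$ thus agree if $r>C'\Xi$, and so $v$ is quasi-local. By shear invariance, $b_1(f_\mu)$ has the law of $b_1-\mu/2$. By reflection invariance and Lemma \ref{lem:stat}, $\EE b_1=0$. Hence $m_v(\mu)=-\mu/2$, and Step 1 applies to $2v+u_1$. Now
\[
S^{u_1}_t=\int_0^t(2v+u_1)(\eta_s)\,ds+2\int_0^t\big(b_{s+1}-b_s-v(\eta_s)\big)\,ds+2\int_0^1(b_s+b_t-b_{t+s})\,ds .
\]
By Lemma \ref{lem:stat}, the second integrand is a martingale difference sequence along each progression $s+\ZZ$. By Doob's inequality, the supremum of the second term over $t\le T$ is $O(\sqrt T)$ in $L^2$. The supremum of the third term is $O(T^{1/4})$ in $L^4$. This proves the maximal bound for $u_1$. By \eqref{eq:scale}, for $\lambda\le1\le T$,
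\begin{equation}\label{eq:main}
\Big\|\sup_{t\le T}\Big|2b_t+\int_0^tu_\lambda(\eta_s)\,ds\Big|\Big\|_2\le C\lambda^{1/4}\sqrt T .
\end{equation}

\emph{Step 3: general observables.} Step 1 applies to $F_\lambda=F-m_F(0)-m_F'(0)u_\lambda$. By \eqref{eq:main}, $\|\sup_{t\le T}|S^F_t-S^{F_\lambda}_t|\|_2\le C\lambda^{1/4}\sqrt T$. Taking $\lambda=1$ gives the maximal bound. Letting $T\to\infty$ and then $\lambda\to0$ gives the two limits.
\end{proof}

\begin{lemma}\label{lem:as}
Almost surely, $b$ is a flow line of $h^f$, with error $O(\e^{1/4-\delta})$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Fix $T\ge1$ and let $X_\e(t)=2b_t+\int_0^tu_\e(\eta_s)\,ds$. The observable $\e\partial_\e u_\e$ has the same form as $u_\e$, with $\rho$ replaced by $-(x\rho)'$. This function is even and has integral zero, so the corresponding $m_F$ vanishes identically. Proposition \ref{prop:clt} and \eqref{eq:scale} give $\|\sup_{t\le T}|\e\partial_\e X_\e(t)|\|_2\le C\e^{1/4}$. Together with \eqref{eq:main}, this shows that the supremum of $|X_\e(t)|$ over $t\le T$ and $\e\in[2^{-n-1},2^{-n}]$ has $L^2$ norm $O(2^{-n/4})$. The Borel--Cantelli lemma finishes the proof.
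\end{proof}

The proof of the following non-degeneracy statement is given in the appendix.

\begin{proposition}\label{prop:pos}
For $F=u_1$, the constant $\sigma$ in Proposition \ref{prop:clt} is positive.
\end{proposition}

\section{Passing to geodesics via duality}
\subsection{From the stationary interface to the two trees}
The interface $\Upsilon$ starts from a Brownian profile, which is singular with respect to $f$. However, the singularity sits at the origin and at infinity, and neither is seen from a compact set of positive times.

\begin{lemma}\label{lem:ac}
Fix $0<t_0<t_1$. The law of $\big(\Upsilon(t),\ \cB(\Upsilon(t)+x,t)-\cB(\Upsilon(t),t)\big)$, as a process in $t\in[t_0,t_1]$ and $x\in[-1,1]$, is absolutely continuous with respect to that of $(b_t,\eta_t(x))$.
\end{lemma}

\begin{proof}
The profile $g=\cB(\cdot,0)$ is a Brownian motion of variance $2$, independent of the landscape above time $0$, and $\cB=h^g$ at positive times. The tree $\cT^0_\downarrow$ meets neither $\Upsilon$ nor $\0$, so $\Upsilon(t)=b_t(g)$.

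For $0<a<L$ and $\Lambda>0$, set
\[
\psi(x)=\Lambda\min\{|x|/a,1\},\qquad \hat f=B-\psi+|W+\psi e_1| .
\]
By the Cameron--Martin theorem, the law of $\hat f$ is equivalent to that of $f$. Also, $|\hat f|\le|B|+|W|$. On $E=\{a\le|x|\le L\}$ we have $\hat f=B+|W+\Lambda e_1|-\Lambda$. On $[0,L]$, the process $|W+\Lambda e_1|-\Lambda$ has density $(1+\omega(L)/\Lambda)\mathbf 1\{\min\omega>-\Lambda\}$ with respect to Wiener measure, and this tends to $1$ in $L^1$ as $\Lambda\to\infty$. So for any $\delta>0$, we can take $\Lambda$ large and couple $g$ with $(B,W)$, independently of the landscape above time $0$, in such a way that $\hat f=g$ on $E$ with probability at least $1-\delta$.

It remains to choose $a$ and $L$. Take a rectangle $K=[-L_0,L_0]\times[t_0,t_1]$ such that $|\Upsilon|\le L_0-2$ on $[t_0,t_1]$ with probability at least $1-\delta$. Since $\0\notin\cT^0_\downarrow$, the continuous function $\cB-\cL(\0;\cdot)$ is a.s.\ positive on $K$. Using also Proposition \ref{prop:basic}(3), we can choose $a$ small and $L$ large so that, whatever the coupling, with probability at least $1-\delta$,
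\[
|g(x)|+|B(x)|+|W(x)|+\cL(x,0;q)<\cB(q)\qquad\text{for all }q\in K,\ x\notin E .
\]
On the intersection of the three events, $h^g$ and $h^{\hat f}$ agree on $K$ and have the same roots there. Their interfaces then agree on $[t_0,t_1]$. Thus the first process in the statement lies in any given null set of the second with probability at most $3\delta$, and $\delta$ is arbitrary.
\end{proof}

We now check that the duality acts on the Busemann function as in \eqref{eq:rev}.

\begin{lemma}\label{lem:busdual}
In the coupling constructed in \cite{Bha23}, the upward Busemann function $\widetilde\cB^\theta_\uparrow$ of $\wcL$ equals $-\cB^\theta_\downarrow$. Consequently, $(\Gamma,\cB)$ has the law of the image of $(\Upsilon,\cB)$ under \eqref{eq:rev}.
\end{lemma}

\begin{proof}
For $\theta=0$, the coupling is a subsequential limit in law of pairs $(\cL^n,\wcL^n)$, formed by a rescaled exponential LPP and its dual \cite[Lemma 40]{Bha23}. The upward Busemann function of the dual weights is the negative of the downward Busemann function of the original weights, up to a shift by $(1/2,1/2)$; see \cite[Lemma 2]{Pim16} and the discussion after \cite[Proposition 38]{Bha23}. By \cite[Proposition 36]{Bha23}, each of the two models converges in law jointly with its Busemann functions. The identity therefore passes to the limit. The coupling for general $\theta$ is obtained by shearing both landscapes. This changes the two Busemann functions by opposite linear functions, and so preserves the identity.

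For $\theta=0$, the interior of $\Gamma$ lies in $\cI^0_\downarrow(\wcL)$ and so avoids $\cT^0_\uparrow(\wcL)$. Thus $\Gamma$ is the unique downward interface of $\wcL$ from $\0$. Reflecting $\wcL$ in time gives the second assertion.
\end{proof}

We can now read off the results for the geodesic tree.

\begin{proposition}\label{prop:tree}
Almost surely, $\Gamma$ is a flow line of $\cB$, with error $O(\e^{1/4-\delta})$ for every $\delta>0$. The conclusion of Theorem \ref{thm:exp} holds for $\gamma=\Gamma$ and $H=\cB$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:as}, \ref{lem:ac} and \ref{lem:busdual}. For the second, let $F^*(g)=F(-g)$, so that $m_{F^*}(\mu)=\Psi_F(-\mu)$. By Proposition \ref{prop:clt} and \eqref{eq:scale}, the process
\[
\e^{-3/4}\Big(\int_0^t\big(F^*(\e^{-1/2}\eta_s(\e\,\cdot))-m_{F^*}(0)\big)\,ds+2m_{F^*}'(0)\,\e^{1/2}b_t\Big)
\]
converges in law to a Brownian motion, whose variance we call $\sigma_F^2$. By Lemma \ref{lem:busdual}, $Z_\e$ has the law of the increments over $[-t,-t_0]$ of the same functional, computed along $\Upsilon$. An absolutely continuous change of measure which does not depend on $\e$ preserves tightness, and makes every subsequential limit law absolutely continuous with respect to the original limit. So Lemma \ref{lem:ac} gives the claim. The positivity of $\sigma_{u_1}$ is Proposition \ref{prop:pos}.
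\end{proof}

\subsection{Geodesics rarely feel the initial condition}
We now show that, at most times, all height functions have the same increments near a geodesic. The exponent below corresponds to the dimension $1/3$ which Bhatia \cite{Bha22} found for the set of times at which a geodesic passes through an atypical star, and the use of the Busemann process follows that work. We give a proof of the form that we need.

For a path $\pi$ on $[t_0,t_1]$, a time $s<t_0$ and $L\in\NN$, let $N_\e(\pi,s,L)$ be the set of $t\in[t_0,t_1]$ for which $\cL(L,s;\cdot,t)-\cL(-L,s;\cdot,t)$ is not constant on $[\pi(t)-\e,\pi(t)+\e]$.

\begin{lemma}\label{lem:insens}
Fix $s<t_0<t_1<0$ and $L$. Almost surely, $\leb(N_\e(\Gamma,s,L))=O(\e^{1-\delta})$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Choose $L_0\in\NN$ with $|\Gamma|\le L_0-1$ on $[t_0,t_1]$, and let $K=[-L_0,L_0]\times[t_0,t_1]$. By Proposition \ref{prop:bus}(1), for all large $\theta\in\NN$, the downward geodesics from $K$ in directions $\pm\theta$ pass on either side of $[-L,L]\times\{s\}$. Indeed, by the ordering, it suffices to check this for geodesics from two points at a time between $s$ and $t_0$. Similarly, the upward geodesics from $K$ in these directions pass on either side of $\0$. Write $G^\pm=\cB^{\pm\theta}_\uparrow$. On horizontal segments in $K$, the comparison principle gives
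\[
\cB^\theta_\downarrow\preceq\cL(-L,s;\cdot)\preceq\cL(L,s;\cdot)\preceq\cB^{-\theta}_\downarrow,\qquad G^-\preceq\cL(\cdot\,;\0)\preceq G^+ .
\]

Let $t\in N_\e(\Gamma,s,L)$, and evaluate all functions at time $t$. The point $z=\Gamma(t)$ maximises $\cB+\cL(\cdot\,;\0)$. It therefore satisfies the following.
\begin{enumerate}
\item[(a)] $z$ maximises $\cB+G^+$ on $[z-1,z]$, and maximises $\cB+G^-$ on $[z,z+1]$.
\item[(b)] One of $\cB^{-\theta}_\downarrow-\cB$ and $\cB-\cB^\theta_\downarrow$ is not constant on $[z-\e,z+\e]$.
\end{enumerate}
For fixed $L_0$ and $\theta$, the probability that some $z\in[-L_0,L_0]$ satisfies (a) and (b) does not depend on $t$. We claim that it is $O(\e^{1-\delta})$ for every $\delta>0$. The lemma follows from the claim by Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma along $\e=2^{-n}$, since $N_\e$ is monotone in $\e$.

By reflection, it suffices to treat the first alternative in (b). Use Proposition \ref{prop:bus}(3) with $Y_1=\cB$, noting that $(Y_1,Y_2)$ may be taken independent of $(G^-,G^+)$. Then (b) says that $Y_2-\cB$ attains its running maximum within distance $\e$ of $z$. Fix $k\in\e\ZZ$, suppose that $|z-k|\le\e$, and recentre the four processes $Y_2,\cB,G^\pm$ so that they vanish at $k$. Let $m=\e^{1/2-\kappa}$ for a small $\kappa>0$. Outside an event of probability $O(\e^2)$, all four are smaller than $m/2$ in absolute value on $[k-2\e,k+2\e]$. In that case, (a) and (b) imply
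\[
Y_2-m<\cB<m-G^+\ \text{ on }[k-\tfrac12,k],\qquad \cB+G^-<m\ \text{ on }[k,k+\tfrac12].
\]
These two events are independent. The first confines three independent Brownian motions of equal variance to $\mathcal C_3$, and the second confines one Brownian motion to $\mathcal C_1$. By Proposition \ref{prop:cone}, their intersection has probability at most $Cm^{4-\kappa}$. Summing over the $O(1/\e)$ values of $k$ and taking $\kappa$ small proves the claim.
\end{proof}

\begin{lemma}\label{lem:switch}
The following holds almost surely. Let $\pi$ be a path on $[t_0,t_1]$ and let $s<t_0$. Suppose that $\leb(N_\e(\pi,s,L))=O(\e^{1-\delta})$ for all $L$ and $\delta$. Let $H,H'$ be height functions started before time $s$, and let $g_{\e,r},g'_{\e,r}$ be their rescaled profiles around $\pi$, as in Theorem \ref{thm:exp}. Then for every observable $F$ and every $\delta>0$,
\[
\int_{t_0}^{t_1}|F(g_{\e,r})-F(g'_{\e,r})|\,dr=O(\e^{1-\delta}).
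\]
In particular, $\int_{t_0}^{t_1}|\nabla_\e H-\nabla_\e H'|(\pi(r),r)\,dr=O(\e^{1/2-\delta})$.
\end{lemma}

\begin{proof}
Restart $H$ and $H'$ at time $s$. For large $L$, the roots of all points within horizontal distance $1$ of $\pi$ lie in $[-L,L]$. At such points, both functions lie between $\cL(-L,s;\cdot)$ and $\cL(L,s;\cdot)$ in the order $\preceq$. Hence $g_{\e,r}=g'_{\e,r}$ on $[-1,1]$ unless $r\in N_\e(\pi,s,L)$. By H\"older continuity, both profiles are uniformly $O(\e^{-\kappa})$ for every $\kappa>0$. The polynomial growth of $F$ gives the first bound, and the choice $F=u_1$ gives the second.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems \ref{thm:geo} and \ref{thm:exp}]
First let $\gamma$ be the geodesic between two fixed points. By translation, we may assume that these are $(x_0,s_0)$ and $\0$. Fix $[t_0,t_1]\subset(s_0,0)$, and let $\psi(x)=\max\{1-|x-x_0|,0\}$. For an integer $n\ge0$, let $H_n$ be the height function started at time $s_0$ from $\cB(\cdot,s_0)+n\psi$, and let $\gamma_n$ be the geodesic to $\0$ from its root.

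For $n=0$, these are the restrictions of $\cB$ and $\Gamma$. The increments of $\cB(\cdot,s_0)$ are Brownian and are independent of the landscape above time $s_0$. So by the Cameron--Martin theorem, the joint law of that landscape, of $\gamma_n$, and of $H_n$ up to an additive constant, is equivalent to the law for $n=0$. It follows that $\gamma_n$ is a.s.\ well defined, and that Proposition \ref{prop:tree} holds for $(\gamma_n,H_n)$. It also follows that Lemma \ref{lem:insens} holds for $\gamma_n$, for all $L$ and all rational $s\in(s_0,t_0)$.

As $n\to\infty$, the root of $\0$ tends to $x_0$. By Proposition \ref{prop:overlap}, a.s.\ $\gamma_n=\gamma$ on $[t_0,t_1]$ for all large $n$. For such $n$, the pair $(\gamma,H_n)$ satisfies \eqref{eq:flow} with error $O(\e^{1/4-\delta})$. Given any height function $H$ started before $t_0$, choose a rational $s<t_0$ later than both starting times. By Lemma \ref{lem:switch}, replacing $H_n$ by $H$ changes the error by $O(\e^{1/2-\delta})$. So a.s.\ the bound in Theorem \ref{thm:geo} holds for all $H$, all geodesics with rational endpoints and all rational $t_0,t_1$. The second part of Proposition \ref{prop:overlap} extends it to all geodesics, and this proves Theorem \ref{thm:geo}.

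For Theorem \ref{thm:exp}, let $Z^n_\e$ be the process defined from $(\gamma_n,H_n)$. On the event that $\gamma_n=\gamma$ on $[t_0,t_1]$, Lemma \ref{lem:switch} gives $\|Z_\e-Z_\e^n\|_\infty=O(\e^{1/4-\delta})$. The probability $p_n$ of this event tends to $1$. Therefore $Z_\e$ is tight. Moreover, each of its subsequential limit laws is within total variation distance $1-p_n$ of a subsequential limit law of $Z^n_\e$, and the latter is absolutely continuous with respect to Brownian motion of variance $\sigma_F^2$. Letting $n\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The geodesics of $\cL$ are covered by Theorem \ref{thm:geo}. By Lemma \ref{lem:busdual}, $(x,t)\mapsto-\cB^\theta_\downarrow(x,-t)$ is a downward Busemann function for the time reflection of $\wcL$. Applying Theorem \ref{thm:geo} to that landscape and using the symmetry \eqref{eq:rev}, we find that the geodesics of $\wcL$ are flow lines of $\cB^\theta_\downarrow$.

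Finally, let $q$ be an interior point of an interface of $\cL$. Then $q\notin\cT^\theta_\downarrow$, so the interface from $q$ is unique. An upward $\theta$-directed geodesic of $\wcL$ from $q$ has its interior in $\cI^\theta_\uparrow(\cL)$, and hence is that interface. So all interfaces are flow lines.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shock}]
A compact piece of a shock of $\cB$ can be continued to an interface, and so is a flow line by Theorem \ref{thm:dual}. Thus the result holds for Brownian initial data of variance $2$, and hence for any independent initial data whose increments are absolutely continuous with respect to these.

For a general $H$, fix a rational time $s$ after its starting time, and a compact rational rectangle $K$ above time $s$. By \cite[Theorem 1.2]{SV21}, the increments of $H(\cdot,s)$ on $[-L,L]$ are absolutely continuous with respect to Brownian motion of variance $2$. Continue $H(\cdot,s)$ outside $[-L,L]$ by independent Brownian motions of variance $2$, and let $\hat H$ be the height function started from this profile at time $s$. The result holds for $\hat H$. By Proposition \ref{prop:basic}(3), $\hat H=H$ on $K$ with probability tending to $1$ as $L\to\infty$. The identity $H(q)-H(p)=\cL(p;q)$ is inherited by all segments of $\gamma_p^q$, so on this event $\cT(H)$ and $\cT(\hat H)$ agree in the interior of $K$. The two functions then have the same shocks there, and the result follows on varying $s$ and $K$.
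\end{proof}

\section{Appendix}
Here we prove Proposition \ref{prop:pos}. We begin with the fact that roots cannot be predicted from the initial profile.

\begin{lemma}\label{lem:noroot}
Let $X$ be a non-zero random variable such that $(f,X)$ is independent of $\cL$. Almost surely, $X$ is not a root of any point.
\end{lemma}

\begin{proof}
A root of a point is also a root of each point on a geodesic joining the two. Take a rational point $q$ to the left of such a geodesic. If the root is $X$, then by the quadrangle inequality, $X$ maximises $f+\cL(\cdot,0;q)$ on $[X,\infty)$. We show that this has probability zero for fixed $q$.

By \cite{Dav83}, a.s.\ $\limsup_{x\downarrow0}(B(z+x)-B(z))/\sqrt x\ge-1$ for all $z$ simultaneously. Away from $0$, the profile $f$ is locally absolutely continuous with respect to Brownian motion of variance $2$. So there are $x_n\downarrow0$, determined by $(f,X)$, with $f(X+x_n)-f(X)\ge-2\sqrt{x_n}$. Conditionally on $(f,X)$, Proposition \ref{prop:basic}(2) and Blumenthal's zero-one law show that a.s.\ $\cL(X+x_n,0;q)-\cL(X,0;q)>2\sqrt{x_n}$ for some $n$.
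\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Write $S_t(g)=2b_t(g)+\int_0^tu_1(\eta_s(g))\,ds$, and suppose that $\EE S_n(f)^2=o(n)$.

Let $w$ be the component of $S_1(f)$ orthogonal to $L^2(\eta_0)+L^2(\eta_1)$, and let $w_k$ be its shift by time $k$. By the Markov property, $w_k$ is orthogonal to all functions of the process before time $k$. It is also orthogonal to all functions of $\eta$ and of the increments of $b$ after time $k+1$. Projecting $S_n(f)$ onto $w_0,\dots,w_{n-1}$ gives $\EE S_n(f)^2\ge n\EE w^2$, so $w=0$. Hence there are functions $\varphi_n,\chi_n$ with $\varphi_n(\eta_0)+\chi_n(\eta_1)\to S_1(f)$ almost surely. By the Cameron--Martin theorem, the same convergence holds for the profile $f-\psi$, for any fixed smooth $\psi$ with compact support away from $0$. We conclude that
\begin{equation}\label{eq:det}
\text{on }\{\eta_1(f-\psi)=\eta_1(f)\},\quad S_1(f-\psi)-S_1(f)\text{ a.s.\ equals a function of }f\text{ alone}.
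\end{equation}

Choose $x_0$ with $\rho'(x_0)>0$, and note that $x_0\neq0$ because $\rho'(0)=0$. For a closed interval $J$ centred at $x_0$, let $A_J$ be the set of $(y,t)$ with $0<t\le1$ which have a root in $J$. By Lemma \ref{lem:noroot}, \eqref{eq:loc} and compactness, $A_J$ a.s.\ shrinks to the point $(x_0,0)$ as $J$ shrinks. So we can fix $J\not\ni0$ for which the event
\[
\mathcal D=\{t<1\text{ and }\rho'(y-b_t)>0\text{ for all }(y,t)\in A_J\}
\]
has probability greater than $1/2$.

Let $\psi\ge0$ be smooth and supported in $J$, and let $\lambda>0$. Replacing $f$ by $f-\lambda\psi$ changes neither the heights nor the roots of points outside $A_J$. On $\mathcal D$, each time slice of $A_J$ is closed and misses the interface, and the slice at time $1$ is empty. So $b_t$ is unchanged for a.e.\ $t\le1$, as are $b_1$ and $\eta_1$. Therefore, on $\mathcal D$,
\[
\frac{S_1(f-\lambda\psi)-S_1(f)}\lambda=\iint_{A_J}\rho'(y-b_t)\,\frac{(h^f-h^{f-\lambda\psi})(y,t)}\lambda\,dy\,dt .
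\]
Almost every point $(y,t)$ has a unique root $X(y,t)$, and there the bounded quotient on the right tends to $\psi(X(y,t))$ as $\lambda\downarrow0$. So the right side tends to $\int\psi\,d\nu$, where $\nu$ is the image of $\rho'(y-b_t)\mathbf 1_{A_J}\,dy\,dt$ under $X$, restricted to the interior of $J$. The measure $\nu$ is positive, and it is non-zero by \eqref{eq:loc}. Applying \eqref{eq:det} to countably many $\psi$ and $\lambda$, we see that on $\mathcal D$, the measure $\nu$ is a function of $f$.

Now take an independent landscape $\cL'$ with the same profile $f$, and define $\mathcal D'$ and $\nu'$ accordingly. The event $\mathcal D\cap\mathcal D'$ has positive probability, and on it $\nu=\nu'\ne0$. But $\nu'$ is carried by the set of roots for $\cL'$. By Lemma \ref{lem:noroot}, applied to $X(y,t)$ and $\cL'$, and by Fubini's theorem, $\nu$ gives that set no mass. This contradiction completes the proof.
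\end{proof}

\end{document}
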